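\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The most likely orderings in prime number races]{The most likely orderings in prime number races with many contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH and LI, we determine how far the density of an ordering in an $n$-way prime number race modulo $q$ can exceed $1/n!$. Ford, Harper and Lamzouri showed that the logarithm of the ratio can be $\gg\min\{n,\varphi(q)^{1/50}\}/\log q$. We find the order of its maximum for all large $q$ and all $3\le n\le\varphi(q)$. For prime $q$ this order is $n\log\log(3\min\{n,\varphi(q)/n\})/\log q$.

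Outside a very sparse set of moduli we obtain asymptotic formulae whenever $n\to\infty$, up to and including $n=\varphi(q)$. The main tool is a comparison with independent Gaussians that loses only $\exp(O(n/\log q))$ in every dimension $n$.
\end{abstract}

\maketitle

\section{Introduction}

Take distinct reduced residues $a_1,\dots,a_n$ to a modulus $q\ge3$, and let $\pi(x;q,a)$ count the primes up to $x$ in the class $a$. The Shanks--R\'enyi race asks how often
\[
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_n).
\]
We assume throughout the Generalized Riemann Hypothesis (GRH), and the hypothesis (LI) that the nonnegative ordinates of the nontrivial zeros of primitive Dirichlet $L$-functions are linearly independent over $\mathbb Q$. By the work of Rubinstein and Sarnak \cite{RS}, the set of such $x$ then has a positive logarithmic density $\delta(q;a_1,\dots,a_n)$. These densities have average $1/n!$, and our subject is the largest bias
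\[
\Delta(q,n):=\max_{a_1,\dots,a_n}\log\big(n!\,\delta(q;a_1,\dots,a_n)\big).
\]

Rubinstein and Sarnak proved that $\Delta(q,n)\to0$ when $n$ is fixed and $q\to\infty$. Fiorilli and Martin \cite{FM} showed that $\Delta(q,2)=q^{-1/2+o(1)}$, whereas Lamzouri \cite[Theorem 2]{La3} found that
\begin{equation}\label{fixedn}
\Delta(q,n)\asymp_n 1/\log q\qquad(n\ge3\text{ fixed},\ q\text{ large}).
\end{equation}
Improving on \cite{La1}, Harper and Lamzouri \cite{HL} obtained $\Delta(q,n)\ll n(\log n)^4/\log q$ for $n\le\log q/(\log\log q)^4$. For $n\ge\log q$ there is the bound $\delta(q;a_1,\dots,a_n)\ll_\eps q^{-1+\eps}$ of \cite{La1}, which is very far from $1/n!$. In the opposite direction, Ford, Harper and Lamzouri \cite{FHL} proved for all large $n\le\varphi(q)$ that
\begin{equation}\label{FHL}
\Delta(q,n)\gg\frac{\min\{n,\varphi(q)^{1/50}\}}{\log q}.
\end{equation}
They also proved a companion result on unusually small densities, which we do not consider here.

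We shall replace \eqref{FHL} by an estimate that is sharp for every $n\ge 3$. Put $m:=\min\{n,\varphi(q)/n\}$ and
\[
S_1:=\sum_{\substack{p\le\log m\\ p\nmid q}}\frac{\log p}{p},\qquad
S_2:=\sum_{\substack{p\le\log n\\ p\mid q}}\frac{\log p}{p},\qquad
H=H(q,n):=1+S_1+\frac{S_2}2 .
\]
Mertens' estimate shows that $H\gg\log\log 3m$.

\begin{thm}\label{order}
Assume GRH and LI. Uniformly for large $q$ and $3\le n\le\varphi(q)$,
\[
\Delta(q,n)\asymp\frac{nH(q,n)}{\log q}.
\]
\end{thm}

In particular the term $\varphi(q)^{1/50}$ can be deleted from \eqref{FHL}. If $q$ is prime then $H=\log\log3m+O(1)$. So the largest bias per contestant first grows with $n$, and then falls back to order $1/\log q$ as $n$ approaches $\varphi(q)$.

Theorem \ref{order} is a consequence of the following more precise result.

\begin{thm}\label{asymp}
Assume GRH and LI, let $q$ be large, and let $3\le n\le\varphi(q)$.
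\begin{enumerate}
\item[(a)] We have $\Delta(q,n)\ll nH/\log q$.
\item[(b)] As $H\to\infty$, we have $\Delta(q,n)\ge(1+o(1))nH/\log q$.
\item[(c)] There is a set $\mathcal E$ of moduli, with at most $Q^{1/2+o(1)}$ elements up to $Q$, such that
\[
\Delta(q,n)\sim\frac{nH}{\log q}\qquad\text{as }H\to\infty,
\]
provided that either $q\notin\mathcal E$ or $m=q^{o(1)}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{order}, assuming Theorem \ref{asymp}]
Parts (a) and (b) give the result once $H$ exceeds a large constant, and hence whenever $m$ exceeds some constant $m_0$. It remains to show that $\Delta(q,n)\gg n/\log q$ if $m\le m_0$. Inserting a new contestant splits an $n$-way density into $n+1$ densities, so $\Delta(q,n)$ is nondecreasing in $n$; this is the averaging argument of \cite{FHL}. If $n\le m_0$ we use $\Delta(q,n)\ge\Delta(q,3)$ and \eqref{fixedn}. If $n\ge\varphi(q)/m_0$ we use $\Delta(q,n)\ge\Delta(q,\lfloor\varphi(q)/2m_0\rfloor)\gg\varphi(q)/\log q$.
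\end{proof}

If $n\to\infty$ while $H$ stays bounded, then $n\gg\varphi(q)$ and $S_q:=\sum_{p\mid q}(\log p)/p$ is bounded. In this remaining case there is a different asymptotic formula. For a non-principal character $\chi$ modulo $q$, let $b(\chi):=\sum_\gamma(\frac14+\gamma^2)^{-1}$, summed over all nontrivial zeros $\frac12+i\gamma$ of $L(s,\chi)$. For the principal character put $b(\chi_0):=1$. Write $\av{\cdot}$ for the average over all characters modulo $q$, and set $b_0:=\av b$ and $\beta:=b-b_0$.

\begin{thm}\label{dense}
Assume GRH and LI. Suppose that $q\to\infty$ with $\alpha:=n/\varphi(q)\gg1$ and $S_q\ll1$. Then
\[
\Delta(q,n)\sim c_q(\alpha)\frac{n}{\log q},\qquad
c_q(\alpha):=\frac\alpha2+\min_{\lambda\in\R}\left\{\frac\lambda2+\frac{\av{(\beta-\lambda)_+^2}}{4\alpha}\right\},
\]
where $y_+=\max\{y,0\}$.
\end{thm}

Here $c_q(\alpha)\ge\alpha/4$, since $y_+^2\ge2\alpha y-\alpha^2$. If $q$ runs through primes, \eqref{betaprime} below shows that $\beta$ tends in distribution to $\pm\log2-2\re\sum_pU_p\log p/(p-U_p)$, where the sign and the points $U_p$ of the unit circle are uniform and independent. Thus, for prime $q$, the most likely ordering of all the reduced classes has density $\exp((c+o(1))q/\log q)/(q-1)!$ with an absolute constant $c>0$.

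Our results fall short of an asymptotic formula as $n\to\infty$ only when $q\in\mathcal E$ and $m$ is at least a fixed power of $q$. There we obtain just the order of magnitude.

\medskip
Let us describe the proofs. An ordering is favoured when the multiplicative Fourier transform of a typical vector of scores lives on characters with large variance $b(\chi)$. Two things limit this concentration. The vector has only $n$ entries. Also, each character contributes a random variable with lighter tails than a Gaussian, and this penalises concentration on a proportion of the characters smaller than $n/\varphi(q)$. These two constraints produce the parameter $m$.

A Gaussian approximation like that of \cite{FHL} cannot see the second constraint, so we estimate the true probability density. For the upper bound we use exponential tilting, a standard device for large deviations (for those of prime races, see \cite{La2}). We combine it with the Gaussian case of Ball's form \cite{Ball} of the Brascamp--Lieb inequality, which was applied to marginal densities in \cite{RV,LPP}. For the lower bound we translate the underlying random variables onto a fibre and use Jensen's inequality. On the arithmetic side, we bound quadratic forms through high moments, as Lewko and Radziwi\l\l\ \cite{LR} did for GCD sums, and our examples use divisor sets like those of G\'al \cite{Gal}.

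\subsection{Notation}
We write $N=\varphi(q)$, $L=\log q$, $V=Nb_0$ and $G=(\mathbb Z/q\mathbb Z)^\times$. The letter $p$ denotes a prime and $P$ a prime power. The positive constants $c,C$ may change from line to line. We identify $\mathbb C$ with $\R^2$. If $A\subset G$ has $n$ elements and $x\in\R^A$, we put $\hat x(\chi)=\sum_{a\in A}x_a\chi(a)$, so that $\av{|\hat x|^2}=\|x\|^2$ and $|\hat x|^2\le n\|x\|^2$. A random variable $W$ has \emph{Gaussian tails at scale} $\rho$ if $\E\exp(c|W|^2/\rho^2)\ll1$.

\section{Preliminaries on the random model and its variances}

\subsection{The random model}
Let $\X$ contain one character from each set $\{\chi,\bar\chi\}$, and let $w=w_\chi\in\{1,2\}$ be the size of that set. For $\chi\in\X$, $\chi\ne\chi_0$, put
\[
Y_\chi=\sum_jr_jU_j,\qquad r_j=2(\tfrac14+\gamma_j^2)^{-1/2}\le4 .
\]
Here $\gamma_j$ runs over all the ordinates for $L(s,\chi)$ if $\chi$ is not real, and over the positive ones if $\chi$ is real. The $U_j$ are uniform on the unit circle. Let $Y_{\chi_0}$ be standard normal in $\R^2$, and take all these variables to be independent. Then $Y_\chi$ has covariance matrix $\sigma^2I$, where $\sigma^2=wb(\chi)$. Define
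\[
X_a=\mu_a+\sum_{\chi\in\X}\re(\bar\chi(a)Y_\chi),\qquad \mu_a=-\sum_{\chi\ne\chi_0\text{ real}}\chi(a).
\]
The theorem of Rubinstein and Sarnak (see \cite[Section 2]{FHL}) says that
\[
\delta:=\delta(q;a_1,\dots,a_n)=\mathbb P(X_{a_1}>\dots>X_{a_n}).
\]
We have merely grouped conjugate characters, and added the same number $\re Y_{\chi_0}$ to every score. Note that $|\mu_a|\le q^{o(1)}$ and $\sum_{a\in G}|\mu_a|\le2N$.

Given the tuple, let $A=\{a_1,\dots,a_n\}$ and $X=(X_a)_{a\in A}$. Let $Z\in\R^A$ be obtained from $n$ independent standard normal variables by placing the $i$th largest at $a_i$, and let $s=\E Z$. If $f$ is the density of $X$, and $f_0$ is that of the centred normal law with covariance $VI$, then
\begin{equation}\label{basic}
n!\,\delta=\E\,(f/f_0)(\sqrt VZ).
\end{equation}

\subsection{The variances}
Let $\chi^*$, of conductor $q^*$, be the primitive character inducing $\chi$. For $\chi\ne\chi_0$ and $T\ge2$, the classical count of zeros reads
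\begin{equation}\label{zeros}
\#\{j:|\gamma_j|\le T\}=\frac{wT}{2\pi}\log\frac{q^*T}{2\pi e}+O(\log q^*T).
\end{equation}
Hence $b(\chi)\asymp\sum_jr_j^4\asymp\log q^*$. Call $\chi$ \emph{good} if $q^*\ge q^{1/20}$, and \emph{bad} otherwise. There are at most $q^{1/10}$ bad characters.

For $D\mid q$ let $G_D=\{a\in G:a\equiv1\bmod q/D\}$, a subgroup whose order $h_D$ lies between $\varphi(D)$ and $D$. The function $\iota_D(\chi)=h_D^{-1}\sum_{g\in G_D}\chi(g)$ is the indicator of the condition $D\mid q/q^*$. Thus $\sum_{P\mid q}\Lambda(P)\iota_P=\log(q/q^*)$, and this has mean $S_q+O(1)$. Define $\beta'$ by
\begin{equation}\label{beta}
\beta=\sum_{P\mid q}\Lambda(P)\Big(\frac1{h_P}-\iota_P\Big)+\beta'.
\end{equation}
For $\chi\neq\chi_0$, the quantity $b(\chi)-\log q^*-2\re\frac{L'}{L}(1,\chi^*)+\chi(-1)\log2$ is an absolute constant \cite[Lemma 3.1]{La3}. Under GRH we have $\sum_{k\le x}\Lambda(k)\chi^*(k)\ll\sqrt x\log x\log qx$ \cite[Theorem 13.7]{MV}. By partial summation and orthogonality it follows that $b_0=L-S_q+O(1)$, that $\beta'(\chi_0)\ll1$, and that
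\begin{equation}\label{betaprime}
\beta'(\chi)=c'-\chi(-1)\log2-2\re\sum_{k\le L^3}\frac{\Lambda(k)\chi^*(k)}k+o(1)\qquad(\chi\ne\chi_0),
\end{equation}
where $c'\ll1$ is independent of $\chi$. Here we used that $|\chi^*(p)|\le\iota_p$ for $p\mid q$. With $S(\chi)=\sum_{p\le L^3}\chi(p)(\log p)/p$, we deduce for every $\chi$ that
\begin{equation}\label{twosided}
-2\re S-2\sum_{p\mid q}\iota_p\frac{\log p}p-C\le\beta'\le2|S|+2\sum_{p\mid q}\iota_p\frac{\log p}p+C .
\end{equation}

For a uniformly random $\chi$, the variables $\sum_j\iota_{p^j}\log p$, for $p\mid q$, are independent and have $i$th moments $\ll_i(\log p)^i/p$. Also $\sum_{p\mid q}(\log p)^i/p\ll_i(\log L)^i$, and $S$ has bounded moments by orthogonality. So, for each fixed $k$,
\begin{equation}\label{moments}
\beta\le C\log L,\qquad\av{|\beta'|^k}\ll_k1,\qquad\av{|\beta|^k}\ll_k(\log L)^k .
\end{equation}
Separating the bad characters, we find that
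\begin{equation}\label{harmonic}
\av{1/b}\ll1/L,\qquad\av{\beta^2/b}\ll1,\qquad\av{\log(b_0/b)}\le\av{b_0/b-1}=\frac{\av{\beta^2/b}}{b_0}\ll\frac1L .
\end{equation}

We shall work with the quadratic forms
\[
B(x)=\av{\beta|\hat x|^2},\qquad B_2(x)=\av{\beta^2|\hat x|^2}.
\]

\begin{lem}\label{crude}
For $x\in\R^A$ we have $B(x)\ll n^{1/20}\|x\|^2$ and $B_2(x)\ll n^{1/20}(\log L)^2\|x\|^2$.
\end{lem}

\begin{proof}
H\"older's inequality gives $\av{|F||\hat x|^2}\le(n\av{|F|^{40}})^{1/40}\|x\|^2$ for any $F$. This deals with $B_2$ and with the contribution of $\beta'$ to $B$. It also deals with the part $P\le n$ of \eqref{beta}, whose $40$th moment is $\ll(\log n)^{40}$. What remains is
\[
-\sum_{a\ne a'}x_ax_{a'}\sum_{P\mid q,\ P>n,\ a/a'\in G_P}\frac{\Lambda(P)}{h_P}.
\]
The inner sum involves the powers of at most one prime, so it is $\ll(\log n)/n$. The total is $\ll\|x\|^2\log n$.
\end{proof}

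For $1\le m\le\sqrt N$, let $M(m)$ be the least $M\ge0$ such that $\av{(|S|-M)_+^2}\le1/m$.

\begin{lem}\label{primesum}
We have $M(m)\ll\log\log3m$. Moreover there is a set $\mathcal E$, with at most $Q^{1/2+o(1)}$ elements up to $Q$, such that for fixed $0<\eps\le1$ and large $q$ we have
\[
M(m)\le S_1+\eps\log\log3m+O_\eps(1)
\]
whenever $m\le q^{\eps/10}$ or $q\notin\mathcal E$.
\end{lem}

\begin{proof}
Let $R_y$ be the part of $S$ with $p>y$. If $\av{|R_y|^{2k}}\le1/m$ for some $k\ge1$, then $M(m)\le1+\sum_{p\le y,\,p\nmid q}(\log p)/p$. This moment is a weighted count of the solutions of $p_1\cdots p_k\equiv p_1'\cdots p_k'\bmod q$. Those with equal products contribute at most $(Ck\log y/y)^k$.

Suppose that $m\le q^{\eps/10}$. By monotonicity we may assume that $m$ is large in terms of $\eps$. Take $y=(\log m)^{1+\eps}$ and $k=\lceil2\log m/(\eps\log\log m)\rceil$. Then $L^{3k}<q$, so the products must be equal, and the moment is at most $(\log m)^{-\eps k/2}\le1/m$. This gives the stated bound. The first assertion follows on taking $\eps=1$, and using $|S|\ll\log L$ when $m>q^{1/10}$.

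Now let $Q<q\le2Q$, where $Q$ is a power of $2$. Take $\eta=(\log\log Q)^{-1/2}$, $y=(\log Q)^{1+\eta}$ and $k=\lceil2\eta\log Q\rceil$. Equal products contribute at most $e^{-k/2\eta}\le1/Q$. The total weight of all $2k$-tuples is at most $(C\log\log Q)^{2k}=Q^{o(1)}$. A nonzero difference of products is at most $Q^{O(1/\eta)}$, and so has $Q^{O(\eta)}$ divisors. Therefore
\[
\sum_{Q<q\le2Q}\av{|R_y|^{2k}}\le Q^{o(1)}.
\]
Put $q$ in $\mathcal E$ if its term exceeds $q^{-1/2}$. For the other $q$, and $m>q^{\eps/10}$, we obtain $M(m)\le S_1+\eta\log L+O_\eps(1)$, which suffices.
\end{proof}

\subsection{Order statistics}
We need three standard facts. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pi} states that, for a standard normal vector $W$ and a locally Lipschitz function $h$,
\begin{equation}\label{MP}
\E\exp\big(h(W)-\E h(W)\big)\le\E\exp\big(\pi^2\|\nabla h(W)\|^2/8\big).
\end{equation}
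The Poincar\'e inequality $\Var h\le\E\|\nabla h\|^2$ holds for a standard normal vector and for a product of unit circles. Finally, by the mean central limit theorem (see \cite{Go}), a sum of independent centred variables bounded by $\rho$ has distribution function within $\rho$, in $L^1(\R)$, of the normal one with the same variance.

Sorting is a $1$-Lipschitz map. So \eqref{MP} shows that $\hat Z(\chi)-\hat s(\chi)$ has Gaussian tails at scale $\sqrt n$. The next lemma will convert a random vector into an ordering without much changing its Fourier transform.

\begin{lem}\label{rounding}
Let $\eta>0$ and $J\ge1$. Let $x\in\R^A$ be the image, under a linear map of norm at most $\sqrt J$, of either a standard normal vector or a vector of independent uniform points of the unit circle. In the second case suppose that all coefficients are $O(\sqrt{J/n})$. Suppose that $\Var x_a\le1-\eta$ for all $a$. Form $\xi$ by adding to each $x_a$ an independent centred normal variable of variance $1-\Var x_a$, and order $A$ by decreasing $\xi_a$. Then the corresponding vector $s$ satisfies
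\[
\E\|s-\xi\|_1\ll_\eta\sqrt{nJ},\qquad\E\|s-\xi\|^2\ll_\eta n^{2/3}J^{1/3}.
\]
\end{lem}

\begin{proof}
Let $N_\xi(y)=\#\{a:\xi_a>y\}$. Each $x_a$ has Gaussian tails at scale $1$. Given $x$, the count $N_\xi(y)$ is a sum of independent indicators, so its conditional variance has mean $\ll ne^{-cy^2}$. By the Poincar\'e inequality, its conditional mean has variance
\[
\ll\frac J\eta\sum_a\E e^{-(x_a-y)^2}\ll_\eta nJe^{-cy^2}.
\]
Together with the mean central limit theorem, this gives
\[
\E\int_\R\big|N_\xi(y)-n\,\mathbb P(W_1>y)\big|\,dy\ll_\eta\sqrt{nJ},
\]
where $W$ is an independent standard normal vector in $\R^n$. The same bound holds for $N_W$. The $\ell^1$ distance between the decreasing rearrangements of $\xi$ and $W$ equals $\int|N_\xi-N_W|$. Averaging over $W$ proves the first claim, by convexity. The second follows from H\"older's inequality, since $\E\|s-\xi\|_4^4\ll n$.
\end{proof}

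The case $x=0$ shows that $\E\|Z-s\|^2\ll n^{2/3}$. By Lemma \ref{crude},
\begin{equation}\label{BZ}
\E B(Z)=B(s)+O(n^{3/4}).
\end{equation}

\section{The contribution of a single character}

Fix $\chi\in\X$, $\chi\neq\chi_0$, and omit it from the notation. For $t\in\R^2$ we have $\E e^{t\cdot Y}=e^{\kappa(|t|)}$, where $\kappa(\tau)=\sum_j\log I_0(r_j\tau)$. The Bessel function satisfies $\log I_0(x)\le\frac14x^2(1-c\min\{x^2,1\})$ and $(\log I_0)'(x)\asymp\min\{x,1\}$. So \eqref{zeros} gives
\begin{equation}\label{kappa}
\kappa(\tau)\le\tfrac12\sigma^2\tau^2\big(1-c\min\{\tau^2,1\}\big)
\end{equation}
and $\kappa'(\tau)\gg b\log(1+\tau)+\log^2(1+\tau)$. Hence the inverse function $\tau(r)$ of $\kappa'$ obeys
\begin{equation}\label{tau}
\tau(r)\le e^{C\sqrt r},\qquad\text{and}\qquad\tau(r)\ll(r/L)e^{Cr/L}\ \text{ if $\chi$ is good}.
\end{equation}
Write $\E_t$ for expectation after tilting by $e^{t\cdot Y-\kappa(|t|)}$. The $U_j$ remain independent under this tilt.

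\begin{lem}\label{charfn}
For every $t$ there are $v>0$ and $k\ge\max\{10,cb\}$ such that $\sigma^2/v\le1+C/b+C|t|^2$ and
\[
|\E_te^{iz\cdot Y}|\le\big(1+v|z|^2/2k\big)^{-k}\qquad(z\in\R^2).
\]
\end{lem}

\begin{proof}
Tilt a uniform point $U$ of the circle by $e^{\theta\cdot U}$, where $|\theta|\le1$. Let $\phi$ be the resulting characteristic function, and $a(\theta)$ the least eigenvalue of the covariance matrix. That matrix is a smooth, even, positive definite function of $\theta$, so $a(\theta)\ge1/(2+C|\theta|^2)$. We claim that, for a large absolute constant $C_0$,
\[
|\phi(z)|\le(1+C_0|z|^2)^{-a(\theta)/2C_0}.
\]
Indeed $|\phi(z)|^2\le\exp(-a(\theta)|z|^2+C|z|^4)$ and $\log(1+y)\le y-\frac16y\min\{y,1\}$. These give the claim for $|z|\le c$, with $c$ independent of $C_0$. For $|z|\ge c$, compactness and the stationary phase bound $\phi(z)\ll|z|^{-1/2}$ give $|\phi(z)|\le(1+|z|^2)^{-c'}$ for some $c'>0$, which suffices if $C_0$ is large.

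Choose $r>0$ with $r|t|\le1$, and apply the claim to every $j$ with $r_j\le r$. Since $1+\vartheta y\ge(1+y)^\vartheta$ for $0\le\vartheta\le1$, we obtain the asserted inequality with
\[
v=\sum_{r_j\le r}a(r_jt)r_j^2,\qquad k=\frac v{2C_0r^2}.
\]
Put $T=T_0(1+|t|)$, with $T_0$ a large constant, and $\ell=\log q^*T$. If $|t|\le\frac14$ and $b$ exceeds a large constant, take $r=4$. Then $\sigma^2/v\le1+C|t|^2$ and $k\gg b$. Otherwise take $r=2/T$. Then $v\asymp\ell/T$ and $k\asymp\ell T$ by \eqref{zeros}, and $\sigma^2/v\ll T\ll1/b+|t|^2$.
\end{proof}

In both cases of this proof we have $v\gg\ell/T$ and $k\gg\ell$.

\begin{lem}\label{hessian}
The density $F$ of $Y$ is smooth and positive, and $F$ and $\nabla F$ decay exponentially. We have $2\pi\sigma^2F(0)=e^{O(1/b)}$, and $\Phi=-\log F$ satisfies
\[
\nabla^2\Phi(y)\le\sigma^{-2}\big(1+C/b+C\tau(|y|)^2\big)I\qquad(y\in\R^2).
\]
\end{lem}

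\begin{proof}
The characteristic function $\prod_j J_0(r_j|z|)$ decays faster than any power, so $F$ is smooth. Ten of the summands of $Y$ already have a continuous density. The sum of the others has full support, since $\sum r_j=\infty$ and $\sum r_j^2<\infty$. Hence $F>0$. If $F_t$ is the tilted density then
\begin{equation}\label{tilt}
F(y)=e^{\kappa(|t|)-t\cdot y}F_t(y),
\end{equation}
and the decay follows from Lemma \ref{charfn} with $|t|=1$.

By rotation, let $y=(|y|,0)$ and $t=(\tau,0)$ with $\tau=\tau(|y|)$, so that $\E_tY=y$. Define $T,\ell,v,k$ as above. By symmetry the tilted covariance matrix of $Y$ is diagonal, with entries $v_1,v_2\ge v$. The angle of $U_j$ has density proportional to $\exp(r_j\tau\cos\vartheta)$. So for $i=2,4$, the $i$th central moments of the two coordinates of $U_j$ are $\ll(1+r_j\tau)^{-i}$ and $\asymp(1+r_j\tau)^{-i/2}$ respectively. Writing $R=Tv_2$, we deduce from \eqref{zeros} that
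\[
v_1\asymp\ell/T,\qquad\ell\ll R\ll\ell\log T\le\ell^2 .
\]
Rescale the coordinates of $Y-y$ to have variance $1$. The fourth moments of the centred summands then total
\[
\ll\frac{\ell/T^3}{v_1^2}+\frac{v_2/T}{v_2^2}\ll\frac1R .
\]
Let $\phi$ and $\tilde F$ be the characteristic function and density of the rescaled vector. Taylor expansion of the individual factors gives
\[
\phi(z)=e^{-|z|^2/2}\big(1+iP_3(z)+O((|z|^4+|z|^6)/R)\big)\qquad(|z|\le cR^{1/6}),
\]
where $P_3$ is a cubic form with coefficients $O(R^{-1/2})$. Expanding the squared moduli of the factors gives $|\phi(z)|\le e^{-|z|^2/4}$ for $|z|^2\le cR$. Lemma \ref{charfn} gives $|\phi(z)|\le(1+c\ell|z|^2/Rk)^{-k}$ for all $z$, whence
\[
\int_{|z|^2>cR}(1+|z|^2)|\phi(z)|\,dz\ll e^{-c\ell}(R/\ell)^2\ll\ell^{-2} .
\]
As $P_3$ is odd, Fourier inversion now yields
\[
2\pi\tilde F(0)=1+O(1/\ell),\quad\nabla\tilde F(0)\ll\ell^{-1/2},\quad2\pi\nabla^2\tilde F(0)=-I+O(1/\ell).
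\]
If $\ell$ is large, \eqref{tilt} therefore gives $\nabla^2\Phi(y)\le(1+O(1/\ell))v^{-1}I$, which is enough. The case $t=0$ gives the estimate for $F(0)$. If $\ell$ is bounded, there are finitely many possibilities for $\chi^*$ and $y$ is bounded, so both claims follow by compactness.
\end{proof}

The conclusions of both lemmas hold trivially for $\chi_0$, with $v=1$, $k=10$ and $\tau\equiv0$.

\section{Comparison with independent Gaussians}

\subsection{An upper bound}

\begin{pro}\label{upper}
For every tuple $(a_1,\dots,a_n)$ we have
\[
n!\,\delta\le\E\exp\left(\frac1{2b_0}\av{|\hat Z|^2\big(\beta-cb\min\{|\hat Z|^2/V,1\}\big)}+\frac{C(n+\|Z\|^2)}L\right).
\]
\end{pro}

\begin{proof}
Let $t\in\R^A$. Tilting by $e^{t\cdot X}$ tilts each $Y_\chi$ independently by $\hat t(\chi)$. If $f_t$ is the tilted density of $X$, then
\begin{equation}\label{tiltX}
f(x)=f_t(x)\exp\Big(t\cdot(\mu-x)+\sum_{\chi\in\X}\kappa_\chi(|\hat t(\chi)|)\Big),
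\end{equation}
where $\kappa_{\chi_0}(\tau)=\tau^2/2$. Let $v_\chi,k_\chi$ be given by Lemma \ref{charfn}. Let $\Gamma_\chi$ be independent gamma variables of shape $k_\chi$ and mean $1$, so that $(1+v|z|^2/2k)^{-k}=\E e^{-v\Gamma|z|^2/2}$. Put $\rho_\chi=\rho_{\bar\chi}=Nv_\chi\Gamma_\chi/w_\chi$. Fourier inversion gives
\[
f_t(x)\le(2\pi)^{-n}\,\E\int_{\R^A}\exp\big(-\tfrac12\av{\rho|\hat z|^2}\big)\,dz=(2\pi)^{-n/2}\,\E\prod_{i=1}^n\av{\rho|\hat e_i|^2}^{-1/2},
\]
where $e_1,\dots,e_n$ is an orthonormal eigenbasis of the quadratic form. We have $\av{|\hat e_i|^2}=1$ and $\sum_i|\hat e_i(\chi)|^2=n$. So Jensen's inequality gives $\sum_i\log\av{\rho|\hat e_i|^2}\ge n\av{\log\rho}$. Also $\E\Gamma^{-\vartheta}\le(k/(k-1))^\vartheta$ for $0\le\vartheta\le1$. Using Lemma \ref{charfn} and \eqref{harmonic}, we obtain
\[
f_t(x)\le(2\pi)^{-n/2}\prod_{\chi\in\X}\E\rho_\chi^{-wn/2N}\le(2\pi V)^{-n/2}\exp\big(Cn/L+Cn\|t\|^2\big).
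\]

Now take $x=\sqrt Vz$ and $t=z/\sqrt V$ in \eqref{tiltX}. The terms $n\|t\|^2$, $t\cdot\mu$ and $|\hat t(\chi_0)|^2$ are all $\ll(n+\|z\|^2)/L$. Applying \eqref{kappa} to the other characters, and then \eqref{basic}, proves the proposition.
\end{proof}

\subsection{A lower bound}

\begin{pro}\label{lower}
Suppose that $|\hat s(\chi)|^2\le C_1V$ for all $\chi$. Then
\[
\log(n!\,\delta)\ge\frac{B(s)}{2b_0}-O_{C_1}\left(\frac nL+\frac{B_2(s)}{L^2}+\frac{\av{|\hat s|^4}}{NL}\right).
\]
\end{pro}

\begin{proof}
Let $\mathbf Y=(Y_\chi)_{\chi\in\X}$, with density $\mathbf F=\prod F_\chi$, and write $X=\mu+\mathcal L\mathbf Y$. The linear map $\mathcal L$ has the right inverse $\mathcal R$ given by $(\mathcal Rx)_\chi=w\hat x(\chi)/N$. Given $x\in\R^A$, put $D=\mathcal R(x-X)$. Then $\mathbf Y+D$ lies in the fibre over $x$. Integrating separately over $\ker\mathcal L$ and over the image of $\mathcal R$, we see that
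\[
f(x)=\E\left[\frac{\mathbf F(\mathbf Y+D)}{\mathbf F(\mathbf Y)}f_0(X-\mu)\right].
\]
Integration by parts gives
\[
\sum_{\chi\in\X}\E\big[\nabla\Phi_\chi(Y_\chi)\cdot D_\chi\big]=\E\operatorname{div}D=-\operatorname{tr}(\mathcal{RL})=-n .
\]
Take $x=\sqrt VZ$, independent of $\mathbf Y$. Then $\E\log f_0(X-\mu)=\E\log f_0(x)$, as both vectors have mean square norm $nV$. So \eqref{basic}, Jensen's inequality, Taylor's theorem and Lemma \ref{hessian} give
\begin{equation}\label{taylor}
\log(n!\,\delta)\ge n-\sum_{\chi\in\X}\frac{\E|D_\chi|^2}{2wb}-C\sum_{\chi\in\X}\E\left[|D_\chi|^2\Big(\frac1{b^2}+\frac{\tau_\chi(|Y_\chi|+|D_\chi|)^2}b\Big)\right].
\end{equation}

Consider the last sum. By \eqref{kappa} and \eqref{moments} we have $\E e^{t\cdot(X-\mu)}\le e^{V\|t\|^2}$. Thus $D_\chi-\E D_\chi$ has Gaussian tails at scale $\sqrt{nL/N}$, and $Y_\chi$ has them at scale $\sqrt L$. Put
\[
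d_\chi^2=(|\hat s(\chi)|^2+n)L/N+|\hat\mu(\chi)|^2/N^2 .
\]
Then $\E|D_\chi|^j\ll_jd_\chi^j$, and $d_\chi\ll L$ by hypothesis. By \eqref{tau} and H\"older's inequality, the good characters contribute
\[
\ll\sum_\chi\Big(\frac{d_\chi^2}{L^2}+\frac{d_\chi^4}{L^3}\Big)\ll\frac nL+\frac{\av{|\hat s|^4}}{NL},
\]
where we used $|\hat\mu|\le2N$ and $\|\mu\|^2\le nq^{o(1)}$. Since $|\hat s|\le n$, we have $|\hat s|^2\ll n\sqrt V$. So a bad character contributes at most $d_\chi^2q^{o(1)}\le nq^{-1/2+o(1)}$, and the total from these is negligible.

The first sum in \eqref{taylor} equals
\[
\frac12\av{\frac{b_0}b\big(\E|\hat Z|^2+\nu\big)}+O(nq^{-1/3}),\qquad\nu:=\frac{\E|\hat X-\hat\mu|^2}V\ll n,
\]
the error coming from $\mu$. Insert $b_0/b=1-\beta/b_0+\beta^2/(b_0b)$. The constant term contributes exactly $n$. For the second term we use \eqref{BZ}, together with
\[
\av{\beta\nu}=\frac1{b_0}\sum_{a,a'\in A}\av{\beta\chi(a/a')}^2\ge0 ,
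\]
which holds because $X_a$ and $X_{a'}$ have covariance $N\av{b\chi(a/a')}$. Finally $\E|\hat Z|^2\le|\hat s|^2+Cn$. By \eqref{harmonic}, and the bound $|\hat s|^2\ll n\sqrt V$ for bad $\chi$, the third term contributes $\ll n/L+B_2(s)/L^2$.
\end{proof}

\section{Proof of Theorem \ref{asymp}: the upper bounds}

We shall show that every tuple satisfies
\begin{equation}\label{goalupper}
\log(n!\,\delta)\le\frac nL\Big(M(m)+\frac{S_2}2+O(\log\log\log100m)\Big).
\end{equation}
In view of Lemma \ref{primesum}, this proves (a) and the upper bound in (c). From \eqref{beta} and \eqref{twosided} we have
\begin{equation}\label{betaupper}
\beta\le2|S|+\sum_{p\mid q}\Big(1-\frac2p\Big)\Big(\frac1{h_p}-\iota_p\Big)\log p+C .
\end{equation}

\subsection{The case $n>\sqrt N$}
Here $m=N/n$ and $S_q=S_2+O(1)$. By \eqref{betaupper} there is a positive number $\Lambda_0=2M(m)+S_2+O(1)$ such that $\gamma:=(\beta-\Lambda_0)_+$ satisfies $\av{\gamma^2}\le4/m$. If $\gamma>0$ then $b\ge b_0$ and $\gamma\ll\log L$. Hence
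\[
u\big(\gamma-cb\min\{u/V,1\}\big)\le CN\gamma^2\qquad\text{for all }u\ge0.
\]
Since $N\av{\gamma^2}\le4n$, the exponent in Proposition \ref{upper} is at most $\frac12\vartheta\|Z\|^2+O(n/L)$, where $\vartheta=(\Lambda_0+C)/b_0\ll(\log L)/L$. Now \eqref{goalupper} follows from $\E e^{\vartheta\|Z\|^2/2}=(1-\vartheta)^{-n/2}$.

\subsection{The case $n\le\sqrt N$}
Here $m=n$, and we discard the negative term in Proposition \ref{upper}. For $z\in\R^A$ we have $\av{|\hat z|^4}\le n\|z\|^4$, so the Cauchy--Schwarz inequality gives
\[
\av{|S||\hat z|^2}\le(M(n)+1)\|z\|^2 .
\]
For $a\in A$ let $\cP_a=\{p\mid q:|A\cap aG_p|\ge2\}$. Summing over the cosets $\mathcal C$ of $G_p$, we get
\[
\av{\Big(\frac1{h_p}-\iota_p\Big)|\hat z|^2}=\frac1{h_p}\sum_{\mathcal C}\Big(\sum_{a\in A\cap\mathcal C}z_a^2-\Big(\sum_{a\in A\cap\mathcal C}z_a\Big)^2\Big)\le\frac1{h_p}\sum_{a:\,p\in\cP_a}z_a^2 .
\]
Put $y=(\log100n)\log\log100n$ and $\omega_a=\sum_{p\in\cP_a,\,p>y}(\log p)/p$. As $(1-2/p)/h_p\le1/p$, we deduce from \eqref{betaupper} that
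\[
B(z)\le\Lambda_1\|z\|^2+\sum_a\omega_az_a^2,\qquad\Lambda_1=2M(n)+S_2+O(\log\log\log100n).
\]

The groups $G_p$ lie in different factors of the Chinese remainder decomposition of $G$. Let $a$ be uniform on $A$. By the chain rule for entropy (Han's inequality), the entropies of $a$ conditional on $aG_p$ sum over $p$ to at most $\log n$. Thus $\sum_a|\cP_a|\le n\log n/\log2$. Splitting the sum defining $\omega_a$ at $p=y(2+|\cP_a|/\log n)$ shows that $\omega_a\ll\log(2+|\cP_a|/\log n)$. Consequently $\sum_a\omega_a^2\ll n$.

We also have $\omega_a\le S_q\ll\log L$. Distinguishing whether $z_a^2\le\omega_a$ or not, we obtain
\[
\frac{\omega_az_a^2}{2b_0}\le\frac{\omega_a^2}L+\min\Big\{\frac{z_a^4}L,\frac{z_a^2}{10}\Big\}.
\]
The resulting bound for the exponent in Proposition \ref{upper} is symmetric in the coordinates of $Z$, so the expectation factorises. With $\vartheta=(\Lambda_1+C)/b_0\ll(\log L)/L$ and $W$ standard normal,
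\[
n!\,\delta\le e^{O(n/L)}\Big(\E e^{\vartheta W^2/2+\min\{W^4/L,\,W^2/10\}}\Big)^n=e^{n\vartheta/2+O(n/L)} .
\]
This proves \eqref{goalupper}.

\section{Proof of Theorem \ref{asymp}: constructing a likely ordering}

It remains to prove (b). Fix a small $\eps>0$, and let $n$ and $q$ be large in terms of $\eps$. Implied constants in this section may depend on $\eps$. Put $K=\lceil\eps^{-2}\rceil$ and
\[
\cP_1=\Big\{p\nmid q:p\le\frac{\log m}{40K}\Big\},\qquad\cP_2=\Big\{p\mid q:2e^{\eps S_2}<p\le\frac{\log n}{40}\Big\}.
\]
Then
\[
\sum_{p\in\cP_1}\frac{\log p}p\ge S_1-O(1),\quad\sum_{p\in\cP_2}\frac{\log p}p\ge(1-\eps)S_2-O(1),\quad\sum_{p\in\cP_2}\frac1p\le\frac1\eps .
\]
Let $\mathcal D$ be the set of divisors of $\prod_{p\in\cP_1}p^{K-1}\le m^{1/20}$, and let $d=\prod_{p\in\cP_2}p\le n^{1/20}$. With $\Omega(k)$ denoting the number of prime factors of $k$, define
\[
v(\chi)=\frac1{|\mathcal D|}\Big|\sum_{k\in\mathcal D}(-1)^{\Omega(k)}\chi(k)\Big|^2\prod_{p\in\cP_2}\frac{1-\iota_p(\chi)}{1-1/h_p},\qquad r(g)=\av{v\chi(g)} .
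\]
Then $J:=\max v\ll m^{1/20}$. In particular $nJ\ll N$, which is the reason for the appearance of $m$ in $\cP_1$.

The product over $\cP_2$ is a linear combination of the $\chi(g)$ with $g\in G_d$, in which $g=1$ has coefficient $1$. So only pairs $k,k'\in\mathcal D$ with $gk/k'\in G_d$ contribute to $r(g)$. In each of the following cases the resulting congruence is between integers smaller than the modulus, and so is an equality.
\begin{itemize}
\item We have $r(1)=1$.
\item For $p\le L^3$ with $p\nmid q$, we have $r(p)=-(1-1/K)$ if $p\in\cP_1$, and $r(p)=0$ otherwise.
\item If $D\mid q$, $(D,d)=1$ and $D\le\sqrt q$, then $r$ vanishes on $G_D\setminus\{1\}$. Here one works modulo $q/Dd$ and uses $G_D\cap G_d=\{1\}$.
\end{itemize}

We build $A$ as a union of translates of the set $\mathcal T=\mathcal DG_d$, which has at most $n^{1/10}$ elements. While $|A|<(1-\eps)n$, averaging shows that some translate contains at least $\eps|\mathcal T|$ new elements, and we add it. We finish with $n':=|A|\in[(1-\eps)n,n]$, having used at most $n'/(\eps|\mathcal T|)$ translates. The set $A$ is invariant under $G_d$. For $p\in\cP_1$ we have $|p\mathcal T\setminus\mathcal T|\le|\mathcal T|/K$, and therefore $|A\cap pA|\ge(1-\eps)n'$.

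Let $x\in\R^A$ be a centred normal vector with covariances $r(a/a')$. Its covariance matrix has norm at most $J$. Put $v_A(\chi)=\E|\hat x(\chi)|^2/n'$. Then $0\le v_A\le J$ and
\[
\av{v_A\chi(g)}=r(g)\,|A\cap gA|/n' .
\]
For $p\in\cP_2$ this gives $\av{v_A\iota_p}=\av{v\iota_p}=0$, so $\av{v_A\iota_D}=0$ whenever $(D,d)>1$. For the other divisors $D$ of $q$ we have $\av{v_A\iota_D}=1/h_D$ if $D\le\sqrt q$, and $\av{v_A\iota_D}\le J/h_D\le q^{-1/3}$ otherwise. Inserting these facts in \eqref{beta} and \eqref{twosided}, we obtain
\begin{equation}\label{gain}
\av{v_A\beta}\ge(1-2\eps)(2S_1+S_2)-O(1).
\end{equation}
Since $\log^2(q/q^*)=\sum_{P,P'\mid q}\Lambda(P)\Lambda(P')\iota_{[P,P']}$, they also give
\[
\av{v_A\beta^2}\ll(\log L)^2+\av{\log^2(q/q^*)}\ll(\log L)^2 .
\]

Apply Lemma \ref{rounding} to $\sqrt{1-\eps}\,x$. It produces a normal vector $\xi$ with $\E|\hat\xi|^2=n'((1-\eps)v_A+\eps)$, and an ordering of $A$. Put $e=s-\xi$. Lemma \ref{crude} shows that $\Var B(\xi)\ll n(Jn^{1/20})^2\ll n^{6/5}$. By the inequalities of Chebyshev and Markov, and a union bound over $\chi$, some realisation satisfies all of
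\begin{gather*}
B(\xi)\ge(1-\eps)n'\av{v_A\beta}-n,\qquad B_2(\xi)\ll n(\log L)^2,\qquad\av{|\hat\xi|^4}\ll n^2J\ll nN,\\
\max|\hat\xi|^2\ll nJL\ll V,\qquad\|e\|_1^2\ll nJ\ll N,\qquad\|e\|^2\le n^{7/10}.
\end{gather*}
As $|\hat e|\le\|e\|_1$, we get $|\hat s|^2\ll V$ and $\av{|\hat s|^4}\ll nN$. Lemma \ref{crude} gives $B(s)=B(\xi)+O(n^{9/10})$ and $B_2(s)\ll n(\log L)^2$. Now Proposition \ref{lower} and \eqref{gain} yield
\[
\Delta(q,n)\ge\Delta(q,n')\ge\frac nL\big((1-4\eps)H-O(1)\big).
\]
Since $\eps$ was arbitrary, this proves (b) and completes the proof of Theorem \ref{asymp}.\qed

\section{Proof of Theorem \ref{dense}}

We now need an error $o(n/L)$, but since $n\gg N$ we may lose $o(1/L)$ for each character. Implied constants may depend on those in the hypotheses. As $S_q\ll1$, \eqref{beta} and \eqref{moments} show that $\beta_+$ has bounded moments, and so $\av{|\beta|}=2\av{\beta_+}\ll1$. The minimising $\lambda$ in the theorem satisfies $\av{(\beta-\lambda)_+}=\alpha$, whence $-\alpha\le\lambda\le C$.

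\subsection{An expression for the density}
In this section we absorb $\mu$ by subtracting $1$ from $Y_\chi$ for each real $\chi\ne\chi_0$. Let $F^0_\chi$ be the centred normal density with covariance $wb_0I$. If the $Y_\chi$ had the densities $F^0_\chi$, then $X$ would have the density $f_0$. Writing $\E^0$ for expectation in that Gaussian model, we have
\begin{equation}\label{conditional}
(f/f_0)(\sqrt Vz)=\E^0\Big[\prod_{\chi\in\X}(F_\chi/F^0_\chi)(Y_\chi)\ \Big|\ X=\sqrt Vz\Big].
\end{equation}
Under this conditioning, the vector $(Y_\chi/\sqrt{wb_0})_\chi$ is the sum of a fixed vector of norm $\|z\|$ and a standard normal vector in an orthogonal subspace. For non-real $\chi$, computing covariances shows that $Y_\chi/\sqrt{4b_0}=\hat z(\chi)/\sqrt N+W_\chi$, where $W_\chi$ is centred normal with
\[
\E|W_\chi|^2=1-\alpha,\qquad\E W_\chi^2=-\frac1N\sum_{a\in A}\chi(a)^2 .
\]

Call $\chi\in\X$ \emph{regular} if it is not real, $|\beta|\le L^{1/10}$, and $|\sum_{a\in A}\chi(a)^2|\le N^{3/4}$. Squaring is at most $q^{o(1)}$ to one on characters. So Parseval's identity and \eqref{moments} show that only $O(NL^{-10})$ characters are irregular. For regular $\chi$ put $u=|Y_\chi|^2/4b_0$ and $\rho=|\hat z(\chi)|^2/N$. The conditional moments are
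\begin{equation}\label{laguerre}
\E(u-1)=\rho-\alpha,\qquad\E(u^2-4u+2)=\rho^2-4\alpha\rho+2\alpha^2+o(1+\rho).
\end{equation}

\begin{lem}\label{edgeworth}
For regular $\chi$, write $b_0\log(F_\chi/F_\chi^0)(y)=\beta(u-1)+E_\chi(u)$, where $u=|y|^2/4b_0$. Then $E_\chi(u)\to-\frac12(u^2-4u+2)$, uniformly in $\chi$ and bounded $u$, and
\[
-C(1+u^2)e^{C\sqrt{u/L}}\le E_\chi(u)\le C-cu\min\{u,L\}\qquad(u\ge0).
\]
For every $\chi\in\X$ we have $\log(F_\chi/F^0_\chi)\le C\log L$.
\end{lem}

\begin{proof}
Let $\chi$ be regular, and let $F^1$ be the centred normal density with covariance $\sigma^2I$. Then $b_0\log(F^1/F^0)=\beta(u-1)+o(1+u)$, so it suffices to study $F/F^1$.

The Hadamard product, at the point $\frac12+a>1$, shows that $L^{-1}\sum_\gamma(a^2+\gamma^2)^{-1}\to1/(2a)$ for each fixed $a>\frac12$. By \eqref{zeros} and Vitali's theorem we may differentiate this limit at $a=\frac12$, which gives $\sum r_j^4\sim32L$. Since $\sigma^2\sim2L$ and $\log J_0(x)=-x^2/4-x^4/64+O(x^6)$, the characteristic function of $Y/\sigma$ is
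\[
e^{-|z|^2/2}\Big(1-(1+o(1))\frac{|z|^4}{8L}\Big)\qquad(|z|\le L^{1/10}).
\]
By Lemma \ref{charfn}, its integral over the remaining $z$ is $o(1/L)$. The inverse transform of $|z|^4e^{-|z|^2/2}$ is $|y|^4-8|y|^2+8$ times the standard normal density. This gives the limit of $E_\chi$.

Next, Lemma \ref{hessian} and Taylor's theorem at the origin give
\begin{equation}\label{Flower}
\log(2\pi\sigma^2F(y))\ge-\frac Cb-\frac{|y|^2}{2\sigma^2}\Big(1+\frac Cb+C\tau(|y|)^2\Big),
\end{equation}
and with \eqref{tau} this proves the lower bound. By \eqref{tilt}, Fourier inversion and Lemma \ref{charfn}, we have for any $t$ that
\[
\log(2\pi\sigma^2F(y))\le\kappa(|t|)-t\cdot y+C/b+C|t|^2 .
\]
Taking $t=y/\sigma^2$ and using \eqref{kappa} proves the upper bound.

For the last assertion take $t=y/(wb_0)$ instead. The shift for a real character adds at most $|t|$. By \eqref{kappa} and \eqref{moments},
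\[
\log(F/F^0)(y)\le C(1+|t|^2)\log L-cL|t|^2\min\{|t|^2,1\}\ll\log L .
\]
The case of $\chi_0$ is immediate.
\end{proof}

\subsection{The upper bound}
Fix a small $\eps>0$, then a large $\rho_0$, and then a large $U$. Define $Q(u)$ to be $\eps-\frac12(u^2-4u+2)$ for $u\le U$, and $C-cu\min\{u,L^{1/5}\}$ for $u\ge2U$. In between take a convex combination of the two, with weights linear in $u$. For large $q$ we have $E_\chi\le Q$ and $|Q'|\ll L^{1/5}$.

Apply \eqref{MP} to $h=b_0^{-1}\sum_{\chi\text{ regular}}(\beta(u_\chi-1)+Q(u_\chi))$, for which $\|\nabla h\|^2\ll L^{-8/5}\sum u_\chi$. With \eqref{conditional} and Lemma \ref{edgeworth}, this gives
\begin{equation}\label{meanfield}
b_0\log(f/f_0)(\sqrt Vz)\le\sum_{\chi\text{ regular}}\big(\beta(\rho-\alpha)+\E Q(u)\big)+o(N+\|z\|^2).
\end{equation}
Put $\lambda'=\lambda+2\alpha>0$. We claim that each summand is at most
\[
\lambda'(\rho-\alpha)-\alpha\beta+\lambda\alpha+\alpha^2+\tfrac12(\beta-\lambda)_+^2+3\eps+C\beta^2\mathbf 1_{\beta>c\rho_0}.
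\]
If $\rho\le\rho_0$, then $\E Q(u)\le3\eps-\frac12(\rho^2-4\alpha\rho+2\alpha^2)$ by \eqref{laguerre}, since $U$ is large. The claim then follows from $(\beta-\lambda)\rho-\frac12\rho^2\le\frac12(\beta-\lambda)_+^2$. Suppose that $\rho>\rho_0$. As $u\ge\rho$ with probability at least $\frac12$, we have $\E Q(u)\le C-2c\rho\min\{\rho,L^{1/5}\}$, with constants independent of $U$. Moreover $\beta\rho-c\rho\min\{\rho,L^{1/5}\}\le C\beta^2\mathbf 1_{\beta>c\rho_0}$. The claim follows since $\rho_0$ is large.

There are $(\frac12+o(1))N$ regular characters. Over them $\rho$ sums to at most $\frac12\|z\|^2$, and $\beta$ sums to $o(N)$. So the right side of \eqref{meanfield} is at most
\[
\tfrac12\lambda'(\|z\|^2-n)+n\big(c_q(\alpha)+O(\eps)\big)+o(\|z\|^2).
\]
Inserting this in \eqref{basic} gives $\Delta(q,n)\le(c_q(\alpha)+O(\eps))n/L$.

\subsection{The lower bound: a reduction}
Suppose that a tuple satisfies
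\begin{equation}\label{conditions}
\max|\hat s|^2\ll V,\qquad\av{|\hat s|^6}\ll n^3,
\end{equation}
with constants independent of $q$. We claim that
\begin{equation}\label{denselower}
b_0\log(n!\,\delta)\ge\frac{B(s)}2-\frac{\av{|\hat s|^4}}{4N}+\frac{\alpha n}2-o(n).
\end{equation}

Apply Jensen's inequality to \eqref{basic} and \eqref{conditional}. This bounds $\log(n!\,\delta)$ below by $\sum_\chi\E\log(F_\chi/F^0_\chi)(Y_\chi)$, where each $Y_\chi$ has mean $O(L)$ and fluctuations with Gaussian tails at scale $\sqrt L$. By \eqref{Flower} and \eqref{tau}, an irregular character contributes at least $-CL^2$ if it is good, and at least $-q^{o(1)}$ if it is bad. These contributions are negligible.

On average over the regular characters, \eqref{conditions} shows that $u$ has bounded third moment and that $e^{C\sqrt{u/L}}$ has bounded moments of every order. So by Lemma \ref{edgeworth} we may replace $E_\chi$ by its limit, with average error $o(1)$. Now use \eqref{laguerre} with $\rho=|\hat Z|^2/N$. We have $\av{\E\rho}=\alpha$. We also have $\av{\E\rho^2}=\av{|\hat s|^4}/N^2+o(1)$, since on average $\hat Z-\hat s$ is $o(\sqrt N)$ in $L^2$ and $O(\sqrt N)$ in $L^6$. With \eqref{BZ}, this proves \eqref{denselower}.

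Let $v_0=(\beta-\lambda)_+/\alpha$. Then $\av{v_0}=1$ and
\begin{equation}\label{dual}
\tfrac12\av{\beta v_0}-\tfrac\alpha4\av{v_0^2}+\tfrac\alpha2=c_q(\alpha).
\end{equation}
We therefore seek a tuple for which $|\hat s|^2$ is close to $nv_0$. A normal vector would double the fourth moment, so we use random phases with prescribed moduli.

\subsection{The lower bound: a construction}
We first find an almost period of $\beta$. Let $p_1^\nu$ be the largest prime power dividing $q$, and put $q_1=p_1^{\lceil\nu/2\rceil}$, so that $q_1\to\infty$. Put $\Theta=\sum_{P\mid q/q_1}\Lambda(P)\iota_P$. Then $\av\Theta\ll1$, and $\log(q/q^*)-\Theta$ has mean square $o(1)$. Hence $\beta+\Theta$ has bounded mean square.

The characters modulo $q_1$ contain a cyclic group of order at least $\varphi(q_1)/2$. By the pigeonhole principle, a positive proportion of its elements are as close to $1$ as we please on any fixed finite set of integers coprime to $q_1$. Only boundedly many of its elements have bounded order. So we can choose an even character $\psi$ modulo $q_1$, whose order tends to infinity, with $\psi(k)\to1$ for each fixed $k$ coprime to $q_1$. Then $\Theta(\chi\psi)=\Theta(\chi)$, and
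\begin{equation}\label{period}
\av{|\beta(\chi\psi)-\beta(\chi)|^2}\to0 .
\end{equation}
Indeed, the terms $k>y$ in \eqref{betaprime} have small mean square when $y$ is large. For $p_1\nmid k$ we have $(\chi\psi)^*(k)=\chi^*(k)\psi(k)$, and $\chi^*(p_1)=0$ for all but $o(N)$ characters.

Fix a small $\eta>0$ and then a large integer $K$. Write $o^*(1)$ for a quantity that tends to $0$ when first $q\to\infty$, then $K\to\infty$, and then $\eta\to0$. Put
\[
v=\min\{v_0,1/\eta\}\,\mathbf 1_{\Theta\le1/\eta}.
\]
Then $\av{|v-v_0|^2}=o^*(1)$, and \eqref{period} holds with $v$ in place of $\beta$.

The cosets of the group generated by $\psi$ are long cycles, which conjugation either interchanges or reflects. So there is a set $\mathcal S$ of characters such that the segments $\{\chi\psi^j:0\le j<K\}$, for $\chi\in\mathcal S$, and their conjugates are all disjoint and cover all but $o(N)$ characters. Choose points $\theta_\chi$, for $\chi\in\mathcal S$, which become equidistributed in $\mathcal I=[3\eta,\alpha-3\eta]$ when weighted by $v(\chi)$. Let the $U_\chi$ be independent and uniform on the unit circle. Define $x^0\in\R^G$ by
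\[
\widehat{x^0}(\chi\psi^j)=\sqrt{nv(\chi)}\,U_\chi e^{2\pi ij\theta_\chi}\qquad(\chi\in\mathcal S,\ 0\le j<K),
\]
with the conjugate values on the conjugate segments and $0$ elsewhere.

Then $|\widehat{x^0}|^2/n-v$ has mean square $o(1)$. It is supported where $\Theta\le1/\eta$, and there $\beta$ has mean square $O_\eta(1)$. Since $|\beta|\ll1+v_0$ on the support of $v_0$, it follows that
\begin{equation}\label{ideal}
B(x^0)=n(\av{\beta v_0}+o^*(1)),\qquad\av{|\widehat{x^0}|^4}=n^2(\av{v_0^2}+o^*(1)).
\end{equation}
In the same way $\|x^0\|_*\ll\sqrt n$, for the norm
\[
\|y\|_*:=\av{|\beta||\hat y|^2}^{1/2}+\av{|\hat y|^4}^{1/4}.
\]

Write $\psi(a)=e^{2\pi i\theta(a)}$, and let $\mathcal F_K$ be the Fej\'er kernel. Fourier inversion gives, uniformly in $a\in G$,
\[
\Var x^0_a=\frac{2nK}{N^2}\sum_{\chi\in\mathcal S}v(\chi)\mathcal F_K(\theta_\chi-\theta(a))=\frac{\alpha\av v}{|\mathcal I|}\int_{\mathcal I}\mathcal F_K(\theta-\theta(a))\,d\theta+o(1).
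\]
Let $\varpi$ be the trapezoidal function on $\R/\mathbb Z$ that equals $1$ on $[2\eta,\alpha-2\eta]$ and vanishes outside $[\eta,\alpha-\eta]$. Put
\[
x_a=\zeta\,\varpi(\theta(a))\,x^0_a,\qquad\zeta=\sqrt{(1-2\eta)|\mathcal I|/\alpha}=1+o^*(1).
\]
The $\theta(a)$ become equidistributed, so $x$ is supported on a fixed set $A$ of exactly $n$ residues. The variance formula shows that $\Var x_a\le1-\eta$ and $\E\|x-\zeta x^0\|^2\ll_\eta n/K$. The Fourier series of $\varpi$ converges absolutely, so $|\hat x|\ll_\eta\sqrt n$, and $\hat x$ is also supported where $\Theta\le1/\eta$. Interpolating between the last two bounds gives $\E\av{|\hat x-\zeta\widehat{x^0}|^4}\ll_\eta n^2/K$. Hence $\E\|x-x^0\|_*=o^*(\sqrt n)$.

Apply Lemma \ref{rounding} to $x$, with $J\ll_{\eta,K}1$. The added noise $\xi-x$ is normal, and at every character its transform has mean square $n-\E\|x\|^2=o^*(n)$. Therefore $\E\|\xi-x\|_*=o^*(\sqrt n)$. By Markov's inequality and a union bound, some realisation has $\|\xi-x^0\|_*=o^*(\sqrt n)$ and, with constants depending on $\eta$ and $K$,
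\[
\max|\hat\xi|^2\ll nL,\quad\av{|\hat\xi|^6}\ll n^3,\quad\|s-\xi\|_1\ll\sqrt n,\quad\|s-\xi\|^2\ll n^{2/3}.
\]
The resulting ordering of $A$ satisfies \eqref{conditions}. As $|\beta|\ll L$, it also has $\|s-\xi\|_*=o(\sqrt n)$. So \eqref{ideal} holds with $s$ in place of $x^0$. Now \eqref{denselower} and \eqref{dual} give $\Delta(q,n)\ge(c_q(\alpha)-o^*(1))n/L$, and Theorem \ref{dense} follows.\qed

\end{document}
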